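\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{T}{Theorem}[section]
\newtheorem{Cor}[T]{Corollary}
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Lem}[T]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\un}{\mathsf u}
\newcommand{\m}{\mathfrak m}

\title{Analytic torsion and the universality of the singularity spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degeneration of analytic torsion at an isolated hypersurface singularity measures the difference between the spectrum and K.~Saito's continuous distribution. We prove that, in high dimension, the density of the spectrum near its centre can approximate any even continuous function, up to an additive constant and a positive factor. Consequently the Hodge numbers of a Milnor fibre need not be unimodal. Starting from the middle one, any fixed number of them can occur in any order, and the same holds for the successive differences of the torsion coefficients. The proof uses the nodes of Chmutov's hypersurfaces to insert the spectrum at infinity of a polynomial into the spectrum of a germ.
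\end{abstract}

\tableofcontents

\section{Introduction}

When a family of compact K\"ahler manifolds degenerates, its Quillen metric acquires a logarithmic singularity. For families of curves with a normal, local complete intersection total space, Eriksson \cite{E} identified the coefficient as a discriminant built from Milnor numbers, extending work of Bismut and Bost \cite{BB}. For an isolated critical point in any dimension, Yoshikawa \cite{Y} showed that it is a universal multiple of the Milnor number $\mu$. The $L^2$-metric depends on finer Hodge-theoretic data, namely the spectrum. The analytic torsion is the quotient of the two metrics, so it compares the spectrum with $\mu$.

Eriksson and Freixas i Montplet \cite{EF1,EF2} made this precise. For a germ in $N=n+1$ variables, the torsion coefficients are integrals against the difference between the spectral measure and the law of a sum of $N$ uniform variables. That law is the model for the spectrum proposed by K.~Saito \cite{KS}. In this model the Hodge numbers
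$$s_p=\dim\operatorname{Gr}^p_F H^n(\text{Milnor fibre})$$
are replaced by the Eulerian numbers, which are log-concave and hence unimodal.

It is asked in \cite{EF2} how far the comparison goes, and inequalities between partial sums are conjectured there, the higher Durfee--Saito conjectures. The first of these, $N!\,s_n<\mu$, has recently been obtained; see Liu--Yau--Zhang \cite{LYZ} and the work of Du, Liu and Tang discussed there. Hertling's conjectural bound for the variance has been disproved \cite{BKL}. Near the middle of the Hodge filtration little is known beyond the inequalities of Steenbrink \cite{St3} and Friedman--Laza \cite{FL}, which for hypersurfaces follow from the symmetry of the spectrum.

We show that near the middle, symmetry is the only restriction on the shape of the spectrum. Given an even continuous function $\varphi$ on a bounded interval, we construct in every large dimension a germ whose spectral numbers $\lambda_i$ satisfy
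$$\frac1\mu\,\#\Big\{i:\ a<\lambda_i-\frac N2\le b\Big\}\ \approx\ \sqrt{\frac{6}{\pi N}}\int_a^b\big(A+B\varphi(x)\big)\,dx .$$
Here $B>0$, and the error is as small as we like compared with the term containing $\varphi$ (Theorem \ref{universal}). In particular $(s_p)$ can have arbitrarily many local maxima. To our knowledge no Milnor fibre with non-unimodal Hodge numbers was known. The examples can have arbitrarily large multiplicity, and their spectral measures are close to Saito's model. They are total spaces of one-parameter smoothings of Brieskorn singularities.

The result has two limitations. The dimensions required are very large. Also, we neither prove nor disprove the higher Durfee--Saito conjectures. We show that unimodality or log-concavity of the Hodge numbers is not available for proving them.

The ingredients have the following origins. Non-unimodality of the corresponding numbers for lattice polytopes was discovered by Musta\c t\u a and Payne \cite{MP,P}. It does not pass directly to germs, because a Newton polyhedron with a prescribed facet has other facets whose contribution is in general much larger. We flatten that contribution by adding many Chebyshev polynomials, as in Chmutov's construction of nodal hypersurfaces \cite{Ch}. The prescribed facet survives at the nodes. The formula expressing this is a relative of Steenbrink's conjecture, proved by M.~Saito \cite{MS2} and treated motivically in \cite{GLM}. For the analogous construction problem for projective manifolds, see Schreieder \cite{Sch}.

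Section \ref{rec} collects the results we quote and states the theorems. Section \ref{nodes} inserts the spectrum of an arbitrary polytope into that of a germ, and Section \ref{poly} constructs the polytopes. Section \ref{example} gives an explicit example.

\section{Definitions and Recollections}\label{rec}

Let $h:(\C^N,0)\to(\C,0)$ have an isolated critical point, and put $n=N-1$. Its spectral numbers $\lambda_1,\dots,\lambda_\mu$ lie in $(0,N)$ and are symmetric about $N/2$. The Hodge number $s_p$ counts those in $(n-p,n-p+1]$. We write
$$\Sp_h=\sum_i T^{\lambda_i},\qquad F_h(x)=\#\{i:\lambda_i\le x\},\qquad \nu_h=\frac1\mu\sum_i\delta_{\lambda_i-N/2}.$$
Let $\un_N$ be the law of a sum of $N$ independent variables, each uniform on $[-\frac12,\frac12]$, and put $\gamma_N=\sqrt{6/(\pi N)}$. By the local central limit theorem, the density of $\un_N$ is $O(\gamma_N)$ everywhere and is $\gamma_N(1+o(1))$ uniformly on bounded sets. For a finite signed measure, put $\|\nu\|=\sup_{a<b}|\nu((a,b])|$. Convolution with a probability measure does not increase this norm.

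We use four known results.
\begin{enumerate}
\item \emph{Thom--Sebastiani} \cite{SS}. For germs in disjoint sets of variables, $\S\!p$ is multiplicative: $\Sp_{h+h'}=\Sp_h\Sp_{h'}$. The spectral numbers of $x^d$ are $1/d,\dots,(d-1)/d$.

\item \emph{Semicontinuity} \cite{St2}. Let $h'$ be close to $h$ in a holomorphic family of germs. Then each interval $(x,x+1]$ contains at least as many spectral numbers of $h$ as of $h'$. Summing over integer translates gives
\begin{equation}\label{semi}
0\le F_h(x)-F_{h'}(x)\le\mu(h)-\mu(h').
\end{equation}
In particular the spectrum is constant in a connected $\mu$-constant family.

\item \emph{Newton polyhedra} \cite{St1,MS1}. Suppose that $h$ is nondegenerate and convenient, the latter meaning that its Newton polyhedron meets every coordinate axis. Let $v$ be homogeneous of degree one and equal to $1$ on the Newton boundary. Then
\begin{equation}\label{newton}
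\Sp_h=\sum_{I\subset\{1,\dots,N\}}(-1)^{N-|I|}(1-T)^{|I|}\sum_{a\in\N^I}T^{v(a)},
\end{equation}
where $0\in\N$. The Milnor number is Kouchnirenko's alternating sum of volumes \cite{K}.

\item \emph{Motivic volume} \cite{HK}, \cite[\S2]{NP}, \cite{DL}. Let $\m$ be the maximal ideal of the valuation ring of an algebraic closure of $\C((t))$. A set is semi-algebraic if it is definable in this valued field with parameters in $\C((t))$. There is an invariant $\chi$ of semi-algebraic sets, with values in $\Z[T^{\mathbb Q}]$, which is additive and preserved by semi-algebraic bijections. For a polynomial $h$ with $h(0)=0$, put $\mathcal F_h=\{x\in\m^N:h(x)=t\}$. If the origin is an isolated critical point, then
\begin{equation}\label{mot}
\chi(\mathcal F_h)=1+(-1)^{N-1}\Sp_h .
\end{equation}
The invariant $\chi$ is the Hodge spectrum of the Hrushovski--Kazhdan volume.
\end{enumerate}

We also need the spectrum of a polytope. Let $P\subset\mathbb R_{\ge0}^r$ be a lattice polytope containing $0$ and the unit vectors $\mathbf e_i$. Put $v_P(a)=\min\{x\ge0:a\in xP\}$. Define $\Sp_P$ by the right side of \eqref{newton}, with $r$ and $v_P$ in place of $N$ and $v$. This is a finite sum $\sum_{i=1}^{\mu_P}T^{\beta_i}$ with $0<\beta_i<r$. It is the spectrum at infinity of a general polynomial with Newton polytope $P$ \cite{K,Sab}. We set
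$$\rho_P(x)=\#\{i:\ |x-(\beta_i-r/2)|<1/2\}.$$

Finally, let $X\to\mathbb D$ be a projective degeneration with $X$ smooth and K\"ahler, whose only critical point has germ $f$. Every germ arises in this way \cite[\S2]{EF1}. By \cite{EF2}, the analytic torsion satisfies
$$(-1)^{n-p}\log\tau(X_t,\Omega^p_{X_t})=\kappa_p\log|t|^2+o(\log|t|),$$
where
\begin{equation}\label{kappa}
\kappa_p=\mu\int g_p(x+N/2)\,(d\un_N-d\nu_f),\qquad g_p(\lambda)=(p+1-\lambda)_+-(p-\lambda)_+ .
\end{equation}

Our main result is the following.

\begin{T}\label{universal}
Let $\varphi$ be an even continuous real function on $[-L,L]$, and let $\epsilon>0$. There are real constants $A$ and $B>0$ with the following property. For every large $N$ there is a polynomial $f$ in $N$ variables, with an isolated critical point at $0$, such that
$$\Big|\gamma_N^{-1}\nu_f((a,b])-\int_a^b(A+B\varphi)\,dx\Big|\le\epsilon B\qquad(-L\le a<b\le L).$$
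One can also require that the multiplicity of $f$ exceed a bound given in advance, and that $\|\nu_f-\un_N\|=O(N^{-1/2})$.
\end{T}

\begin{Cor}\label{hodge}
Let $a_0,\dots,a_l$ be real numbers and let $\epsilon>0$. For every large $n$ there are an $n$-dimensional isolated hypersurface singularity and real numbers $A'$ and $B'>0$ such that
$$|s_{\lceil n/2\rceil+i}-A'-B'a_i|\le\epsilon B'\qquad(0\le i\le l).$$
Hence every strict ordering of these $l+1$ Hodge numbers occurs. Any fixed nonzero inequality $\sum c_is_{\lceil n/2\rceil+i}\ge0$ with $\sum c_i=0$ fails in every large dimension.
\end{Cor}

\begin{Cor}\label{torsion}
The same statements hold with $s_{\lceil n/2\rceil+i}$ replaced by $\kappa_{p-1}-\kappa_p$, where $p=\lfloor N/2\rfloor-i$.
\end{Cor}

They rest on an exact limit theorem.

\begin{T}\label{insert}
Let $P$ be as above, and let $e$ be an integer greater than $|a|=\sum a_i$ for all $a\in P$. There are a constant $c>0$ and polynomials $f_N$ in $N\ge r+2$ variables, each with an isolated critical point of multiplicity at least $e$ at $0$, such that
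$$\lim_{N\to\infty}\gamma_N^{-1}\nu_{f_N}((a,b])=\int_a^b(1+c\rho_P)\,dx$$
uniformly for $a<b$ in any bounded set. Moreover $\|\nu_{f_N}-\un_N\|=O(N^{-1/2})$.
\end{T}

\section{Localization of the spectrum at nodes}\label{nodes}

This section proves Theorem \ref{insert}. Fix $P$, $e$ and $m\ge1$, and put $N=r+1+m$. Let $k$ be a large even integer, and put $d=(e^2-1)k$. Define
$$\Phi(y,z)=\sum_{i=1}^r y_i^{e+1}+\sum_{a\in P\cap\Z^r}c_a\,y^az^{ek(e-|a|)}.$$
The term with $a=0$ is $c_0z^{d+k}$. We take the $c_a$ nonzero and general, so that $\Phi$, $\Phi+z^{d+1}$ and the germs $\Phi+jz^d$, for integers $0<|j|\le m+1$, are nondegenerate. Prescribing the coefficients at the vertices on the axes does not affect genericity, since the variables can be rescaled.

Let $C_d$ be the Chebyshev polynomial of degree $d$, and put $C(x,z)=z^dC_d(x/z)$. The $d-1$ critical points of $C_d$ are nondegenerate. The critical value is $-1$ at $d/2$ of them and $+1$ at the others. Let $\varepsilon\in\{0,1\}$ be congruent to $m$ modulo $2$. Our singularity is
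\begin{equation}\label{f}
f=\Phi(y,z)+\sum_{i=1}^m C(x_i,z)+\varepsilon z^d .
\end{equation}
It has multiplicity at least $e$, and its restriction to $z=0$ is a Brieskorn polynomial.

Let $n_j$ be the number of critical points of $\sum C_d(u_i)+\varepsilon$ with critical value $j$. Then $\sum n_j=(d-1)^m$. The number of nodes on the zero level satisfies
\begin{equation}\label{n0}
\lim_{k\to\infty}\frac{n_0}{d^m}=b_m:=2^{-m}\binom{m}{\lfloor m/2\rfloor}.
\end{equation}

We first compute the effect on $\Phi$ of lowering the power of $z$.

\begin{Lem}\label{cavity}
Let $D\in\{d,d+1\}$ and $\lambda\ne0$, and suppose that $\Phi+\lambda z^D$ is nondegenerate. Then, uniformly in $x$ and $k$,
$$F_\Phi(x)-F_{\Phi+\lambda z^D}(x)=k\int_{-\infty}^{x-(r+1)/2}\rho_P+O(1).$$
For $D=d$ the Milnor number of $\Phi+\lambda z^D$ is $\omega k-e^r$. Here $\omega$ depends only on $P$ and $e$, and $0<\omega\le e^r(e^2-1)$.
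\end{Lem}

\begin{proof}
Write $(a,b)$ for the exponent of $y^az^b$. The Newton polyhedron $\Gamma$ of $\Phi$ has the facet
$$\widehat P=\{(a,ek(e-|a|)):a\in P\}.$$
Let $\langle u,a\rangle+b\ge c$ be the inequality of any other compact facet. That facet contains a point $((e+1)\mathbf e_i,0)$, because all other exponents lie in $\widehat P$. Thus $c=(e+1)u_i$. The point $(\mathbf e_i,ek(e-1))\in\Gamma$ gives $u_i+ek(e-1)\ge c$, and hence $c\le d$.

So $(0,D)$ violates only the inequality of $\widehat P$. The Newton polyhedron of $\Phi+\lambda z^D$ is therefore the union of $\Gamma$ and the pyramid over $\widehat P$ with apex $(0,D)$. Above $a\in P$ this pyramid is a segment of length $(d+k-D)(1-v_P(a))$.

Now dilate by $x$ and count the lattice points $(a,b)$ with $v(a,b)\le x$, for a fixed $a\in\N^r$. The counts for the two germs agree if $v_P(a)>x$. Otherwise they differ by $k(x-v_P(a))+O(1)$. For $x\le r+1$ only boundedly many $a$ contribute.

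The terms of \eqref{newton} not involving $z$ are the same for the two germs. Multiplication by $1-T$ acts on counting functions as $\nabla G(x)=G(x)-G(x-1)$. For $x\le r+1$ the required difference is therefore, up to $O(1)$,
$$k\sum_{I\subset\{1,\dots,r\}}(-1)^{r-|I|}\nabla^{|I|+1}\sum_{a\in\N^I}(x-v_P(a))_+=k\sum_i\nabla(x-\beta_i)_+ .$$
The number $\nabla(x-\beta)_+$ is the length of $[\beta,\beta+1]\cap(-\infty,x]$, which gives the formula. For $x\ge r+1$ neither side changes.

The Newton polyhedron of $\Phi+\lambda z^d$ is a fixed polyhedron stretched by $k$ in the $z$-direction. In Kouchnirenko's formula the terms involving $z$ are proportional to $k$, and the others add up to $-e^r$. This gives $\mu=\omega k-e^r$, and $\omega>0$ since $\mu\ge0$. Comparison with $\sum y_i^{e+1}+z^d$ gives $\mu\le e^r(d-1)$, which is the upper bound for $\omega$.
\end{proof}

The next lemma shows that a perturbation by $z^{d+1}$ is felt only at the critical points of the Chebyshev polynomials. For a polynomial $h$ vanishing at $0$, with $z$ among its variables, put
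$$\Delta(h)=\chi(\mathcal F_h)-\chi(\mathcal F_{h+z^{d+1}}).$$

\begin{Lem}\label{local}
Let $H(w,z)$ be any polynomial vanishing at $0$, and let $x$ be a new variable. Then
$$\Delta\big(H+C(x,z)\big)=\sum_{C_d'(\zeta)=0}\Delta\big(H+C_d(\zeta)z^d+x^2\big).$$
\end{Lem}

\begin{proof}
Let $Q$ be a complex polynomial of degree $d/s\ge2$, for an integer $s$, whose critical points $\zeta$ are nondegenerate. Put $h=H+z^dQ(x/z^s)$. We claim that
\begin{equation}\label{delta}
\Delta(h)=\sum_\zeta\delta(Q(\zeta)),
\end{equation}
where the function $\delta$ depends only on $H$ and $d$. Taking $Q(u)=v+u^2$ and $s=d/2$ then identifies $\delta(v)$ with $\Delta(H+vz^d+x^2)$. Taking $Q=C_d$ gives the lemma.

The sets $\mathcal F_h$ and $\mathcal F_{h+z^{d+1}}$ coincide on $z=0$. On $z\ne0$ use the coordinate $u=x/z^s$. Suppose first that $|u-\zeta|\ge1$ for all $\zeta$. Then $|Q'(u)|\ge1$. Formal integration gives
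$$Q(u+\eta)-Q(u)=Q'(u)\int_0^\eta\prod_\zeta\Big(1+\frac{\xi}{u-\zeta}\Big)d\xi=Q'(u)\Big(\eta+\sum_{i\ge2}a_i\eta^i\Big).$$
Here $|a_i|\le1$, because the residue characteristic is zero. By Hensel's lemma there is a unique $\eta\in\m$ with $Q(u+\eta)=Q(u)-z$. Replacing $u$ by $u+\eta$ preserves the conditions $|u-\zeta|\ge1$ and $|z^su|<1$. It gives a semi-algebraic bijection between the corresponding parts of $\mathcal F_h$ and $\mathcal F_{h+z^{d+1}}$. The inverse is obtained by using $+z$ in place of $-z$. These parts cancel in $\Delta(h)$.

There remain the disjoint discs $u\in\zeta+\m$, on which $|x|<1$ is automatic. Write
$$Q(\zeta+\eta)=Q(\zeta)+\alpha^2\eta^2(1+\eta R(\eta)),\qquad \alpha\in\C^*,\ R\in\C[\eta].$$
Put $\xi=\alpha\eta\sqrt{1+\eta R(\eta)}$, using the root in $1+\m$. This is a semi-algebraic bijection of $\m$, since it is given by an invertible power series over $\C$. With $v=Q(\zeta)$, the two equations become
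$$H+z^d(v+\xi^2)=t,\qquad H+z^d(v+\xi^2)+z^{d+1}=t,$$
where all coordinates lie in $\m$ and $z\neq0$. Let $\delta(v)$ be the difference of the invariants $\chi$ of these two sets. Then \eqref{delta} holds.
\end{proof}

Put $\Psi=\Phi+z^d+z^{d+1}$.

\begin{Prop}\label{limit}
The germ \eqref{f} has an isolated critical point. For fixed $m$,
$$\Big\|\nu_f-\frac{\omega\,\nu_\Psi*\un_m+b_m\,\rho_P\,dx}{\omega+b_m\mu_P}\Big\|\longrightarrow0\qquad(k\to\infty).$$
\end{Prop}

\begin{proof}
For $s\in\C$, the derivative $\partial_xC(x,sz)$ is a nonzero constant times $\prod_\zeta(x-\zeta sz)$. By additivity of intersection multiplicities in each equation,
\begin{equation}\label{mu}
\mu\Big(H(y,z)+\sum_iC(x_i,sz)\Big)=\sum_{\zeta_1,\dots,\zeta_m}\mu\Big(H+s^dz^d\sum_iC_d(\zeta_i)\Big)
\end{equation}
whenever the right side is finite. Thus $f$ and $f_1=f+z^{d+1}$ have isolated critical points.

Apply Lemma \ref{local} to $x_1,\dots,x_m$ in turn. This gives
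$$\Delta(f)=\sum_jn_j\,\Delta\Big(\Phi+jz^d+\sum_ix_i^2\Big).$$
For $j\ne0$ the monomial $z^{d+1}$ lies above the Newton boundary of $\Phi+jz^d$, so it does not affect the spectrum. By \eqref{mot} and Thom--Sebastiani,
\begin{equation}\label{exact}
\Sp_f-\Sp_{f_1}=n_0\,T^{m/2}\big(\Sp_\Phi-\Sp_{\Phi+z^{d+1}}\big).
\end{equation}

Next we compare $f_1$ with a Thom--Sebastiani sum. Consider the family
$$h_{\lambda,s}=\Phi+\lambda z^d+z^{d+1}+\sum_iC(x_i,sz),\qquad\text{so that } f_1=h_{\varepsilon,1}.$$
Let $Z\subset\C$ be the finite set consisting of $0$ and the $\lambda$ for which $\Phi+\lambda z^d$ is degenerate. Let $U\subset\C^2$ be the set where $\lambda+js^d\notin Z$ for all integers $|j|\le m$. It is Zariski open, hence connected. By \eqref{mu}, the Milnor number on $U$ is constantly $(d-1)^m\mu(\Psi)$. So all members over $U$ have the spectrum of
$$f_0=h_{1,0}=\Psi+2^{d-1}\sum_ix_i^d .$$
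They include $h_{\lambda,1}$ for all $\lambda\ne\varepsilon$ close to $\varepsilon$. By \eqref{semi}, \eqref{mu} and Lemma \ref{cavity},
$$0\le F_{f_1}-F_{f_0}\le n_0\big(\mu(\Phi+z^{d+1})-\mu(\Psi)\big)=O(d^m).$$

Combine this with \eqref{exact} and Lemma \ref{cavity}, and centre the measures. We obtain
$$\big\|\mu(f)\nu_f-\mu(f_0)\nu_{f_0}-n_0k\,\rho_P\,dx\big\|=O(d^m).$$
Divide by $kd^m$. The coefficient of $\nu_{f_0}$ tends to $\omega$, and that of $\rho_P\,dx$ tends to $b_m$ by \eqref{n0}. Taking total masses shows that $\mu(f)/(kd^m)\to\omega+b_m\mu_P$. Finally $\|\nu_{x^d}-\un_1\|=O(1/d)$, so Thom--Sebastiani gives $\|\nu_{f_0}-\nu_\Psi*\un_m\|=O(m/d)$.
\end{proof}

For each $m$, choose $k$ so that the norm in Proposition \ref{limit} is at most $1/m$, and call the resulting polynomial $f_N$. The measure $\nu_\Psi$ depends on $k$, but it is always a probability measure on the fixed interval $|x|\le(r+1)/2$. Hence the density of $\nu_\Psi*\un_m$ is $\gamma_N(1+o(1))$ uniformly on bounded sets. Stirling's formula gives
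$$b_m\sim\sqrt{\frac2{\pi m}}\sim\frac{\gamma_N}{\sqrt3}.$$
Thus the proportion of nodes has the same order as the height of the flat background. The limit in Theorem \ref{insert} follows, with $c=1/(\sqrt3\,\omega)$.

Both $\nu_\Psi*\un_m$ and $\un_N$ are convolutions of $\un_m$ with probability measures on a fixed interval. Both are therefore within $O(\gamma_N)$ of $\un_m$. Since $b_m=O(\gamma_N)$, we get $\|\nu_{f_N}-\un_N\|=O(N^{-1/2})$. Theorem \ref{insert} is proved.

\section{The contribution from the polytope}\label{poly}

It remains to find enough functions $\rho_P$. For $r\ge2$ and a vector $w=(w_1,\dots,w_r)$ of odd positive integers, let $P_w$ be the Newton polytope of
$$1+y_1+\dots+y_r+y_1^{w_1}\cdots y_r^{w_r}.$$
Put $M=\sum w_i-1$. For each $i$, take the positive odd multiples of $M/(2w_i)$ that are smaller than $M/2$. List all these numbers, with repetitions, as $\tau_1\le\tau_2\le\cdots$. The following computation parallels that of Douai and Sabbah for Laurent polynomials \cite{DS}.

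\begin{Lem}\label{zigzag}
The centred spectral numbers $\beta_i-r/2$ of $P_w$ are the numbers $j-r/2$ for $1\le j\le r-1$, together with the pairs $\pm(l-\frac12-\tau_l)$.
\end{Lem}

\begin{proof}
We have $v_{P_w}(a)=|a|-M\min_i(a_i/w_i)$. On a proper coordinate subspace this equals $|a|$. So the proper subsets $I$ contribute $-1$ in total to \eqref{newton}.

For $x\ge0$ put $J(x)=\{i:xw_i\in\Z\}$ and $\sigma(x)=\sum\lceil xw_i\rceil-Mx$. The lattice points with $\min(a_i/w_i)=x$ are the points $\lceil xw\rceil+b$, where $b\in\N^r$ and $b_i=0$ for some $i\in J(x)$. Their generating function is $T^{\sigma(x)}(1-T^{|J(x)|})/(1-T)^r$. Since $\sigma(x+1)=\sigma(x)+1$,
$$\Sp_{P_w}=-1+\sum_{0\le x<1}T^{\sigma(x)}\frac{1-T^{|J(x)|}}{1-T}.$$
The term $x=0$, together with $-1$, gives the spectral numbers $1,\dots,r-1$.

List the fractions $u/w_i$ with $0<u<w_i$, with repetitions, as $x_1\le x_2\le\cdots$. For $0<x<1$ we have $\sum\lceil xw_i\rceil=r+\#\{j:x_j<x\}$. The remaining spectral numbers are therefore $r+j-1-Mx_j$. As the weights are odd, the $x_j$ are the numbers $\frac12\pm\tau_l/M$, and $(M+1-r)/2$ of them lie below $\frac12$. Substituting gives $r/2\pm(l-\frac12-\tau_l)$.
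\end{proof}

Write $\mathbf 1_b$ for the indicator function of $(b-\frac12,b+\frac12)$.

\begin{Prop}\label{draw}
Let $q$ and $\Lambda$ be positive integers, with $q$ odd. Let $\mathcal B$ be a finite multiset in $\frac1q\Z\cap[-\Lambda,\Lambda]$. There is a vector $w$ such that
$$\rho_{P_w}=3+\sum_{b\in\mathcal B}(\mathbf 1_b+\mathbf 1_{-b})$$
almost everywhere on $|x|\le\Lambda-\frac12$.
\end{Prop}

\begin{proof}
Let $R>\Lambda$ be an integer. Adjoin to $\mathcal B$ one copy of each integer from $-R$ to $\Lambda$. List the result as $\xi_1\le\dots\le\xi_K$, where $K=R+\Lambda+1+|\mathcal B|$, and put $\theta_l=l-\frac12-\xi_l$. Consecutive $\xi_l$ differ by at most one, so
$$R+\tfrac12=\theta_1\le\dots\le\theta_K=R+\tfrac12+|\mathcal B|.$$
Take $R$ so large that $K\le\frac54\theta_1$, $\theta_K<3\theta_1$ and $\theta_1>2\Lambda$.

The numbers $2q\theta_l$ are odd integers. Let $M$ be a large odd common multiple of them. Then $w_l=M/(2\theta_l)$ is an odd integer greater than one, and $w_1+\dots+w_K\le5M/8$. Append weights equal to $1$ until the sum is $M+1$. These weights contribute no numbers $\tau_l$. We have $r\ge3M/8$, so we may assume $r\ge2\Lambda+2$.

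For $l\le K$ we have $\tau_l=\theta_l$, and so $l-\frac12-\tau_l=\xi_l$. For $l>K$ we have $\tau_l\ge3\theta_1$. Counting odd multiples gives
$$l\le\sum_{i=1}^K\Big(\frac{\tau_l}{2\theta_i}+\frac12\Big)\le\frac58\tau_l+\frac58\theta_1,$$
and hence $l-\frac12-\tau_l<-\theta_1/2<-\Lambda$.

By Lemma \ref{zigzag}, the centred spectrum within $[-\Lambda,\Lambda]$ consists of $\mathcal B$, of $-\mathcal B$, of two copies of $\Z$ and of one copy of $\Z+r/2$. Each coset of $\Z$ contributes the constant $1$ to $\rho_{P_w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Take $S>0$ large and $q$ large and odd. By uniform continuity there is an integer-valued step function $\psi$ on $[-L,L]$, with jumps in $\frac12+\frac1q\Z$, such that
$$|\psi-S\varphi/2|\le\frac{\epsilon S}{8L}.$$
Up to a constant, $\psi$ is a sum of indicator functions of half-lines $x>\xi$ or $x<\xi$ with $\xi\in\frac12+\frac1q\Z$. On $[-L,L]$, each of these is almost everywhere a finite sum of functions $\mathbf 1_b$ with $b\in\frac1q\Z$ and $|b|\le L+\frac12$.

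Apply Proposition \ref{draw} with $\Lambda\ge L+1$. We obtain $P$ and a constant $A_0$ with
$$\rho_P(x)=A_0+\psi(x)+\psi(-x)$$
almost everywhere on $[-L,L]$. Since $\varphi$ is even, $|\rho_P-A_0-S\varphi|\le\epsilon S/(4L)$ there.

Now apply Theorem \ref{insert} with $e$ as large as desired. Put $A=1+cA_0$ and $B=cS$. Replacing $1+c\rho_P$ by $A+B\varphi$ changes each integral by at most $\epsilon B/2$. For large $N$ the error in the limit is also at most $\epsilon B/2$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{hodge} and \ref{torsion}]
Treat the two parities of $n$ separately, and take $L=l+2$. We have
$$s_p=\mu\,\nu_f\big((n/2-p-\tfrac12,\ n/2-p+\tfrac12]\big).$$
For $p=\lceil n/2\rceil+i$ these unit intervals are centred at $-i$ or at $-i-\frac12$, according to the parity. There is an even continuous $\varphi$ whose integrals over them are the $a_i$. Theorem \ref{universal} gives the estimate, with $A'=\mu\gamma_NA$ and $B'=\mu\gamma_NB$. For the orderings, take the $a_i$ distinct and $\epsilon$ small. For the inequalities, take $a_i=-c_i$.

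By \eqref{kappa},
$$\kappa_{p-1}-\kappa_p=\mu\int\big(1-|x+N/2-p|\big)_+\,(d\nu_f-d\un_N).$$
The tent functions here are again centred at $-i$ or at $-i-\frac12$. Their symmetrizations are linearly independent, because each extends further from $0$ than the previous ones. So some even continuous $\varphi$ has integrals $a_i$ against them. A tent function is an average of indicator functions of intervals, so the estimate of Theorem \ref{universal} applies to it. Its integral against $\un_N$ is $\gamma_N(1+o(1))$. This gives the estimate with $A'=\mu\gamma_N(A-1)$ and $B'=\mu\gamma_NB$, and with $2\epsilon$ in place of $\epsilon$.
\end{proof}

\section{The example of a dip in the middle Hodge number}\label{example}

Take $r=8$ and $w=(1,\dots,1,3)$. Then $M=9$ and the only $\tau_l$ is $\tau_1=3/2$, so
$$\Sp_{P_w}=T+T^2+2T^3+T^4+2T^5+T^6+T^7 .$$
The lattice points of $P_w$ are $0$, $w$ and the $\mathbf e_i$. With $e=11$ and $m$ even, \eqref{f} becomes
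\begin{align*}
f={}&\sum_{i=1}^8y_i^{12}+c_0z^{121k}+z^{110k}\sum_{i=1}^8c_iy_i+c_9z^{11k}y_1\cdots y_7y_8^3\\
&+\sum_{i=1}^m z^{120k}C_{120k}(x_i/z).
\end{align*}
The singularity has dimension $n=m+8$. We claim that for even $m\ge4\cdot10^{11}$, large even $k$ and general coefficients,
$$s_{n/2-1}>s_{n/2}<s_{n/2+1}.$$

Put $G(x)=(\nu_\Psi*\un_m)((x-\frac12,x+\frac12])$, an even function. We have $|\sin u/u|\le\exp(-u^2/6)$ for $|u|\le\pi$, and $|\sin u/u|\le1/|u|$ elsewhere. For $m\ge100$, Fourier inversion therefore gives
$$|G''|\le\frac1{2\pi}\int\theta^2\Big|\frac{\sin(\theta/2)}{\theta/2}\Big|^md\theta\le\frac{13\gamma_m}{m}.$$
Hence $|G(\pm1)-G(0)|\le13\gamma_m/(2m)$.

The function $\rho_{P_w}$ has mass $1$ on the central unit interval and mass $2$ on each of its neighbours. Also $b_m\ge(2m)^{-1/2}>\gamma_m/2$. By Proposition \ref{limit}, the claim holds once $m>13\omega$. Lemma \ref{cavity} gives $13\omega\le13\cdot120\cdot11^8<4\cdot10^{11}$.

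We have not tried to optimize this bound. We do not know the smallest dimension in which unimodality fails.

\end{document}
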